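\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title[Number of facets of $d$-dimensional stereohedra]
{On the number of facets of $d$-dimensional stereohedra: The order of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{Main}{Theorem}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Exm}[Teo]{Example}
\newtheorem{Obs}[Teo]{Remark}

\begin{document}

\begin{abstract}
We prove that the maximum number of facets of a stereohedron of dimension $d$ is $d^{d/2}$, up to a factor exponential in $d$. Up to such a factor, this is the square root of the bound given by Delone in 1961. The upper bound holds for every convex polytope that tiles space under a crystallographic group, face-to-face or not.

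For the lower bound we construct Dirichlet stereohedra with at least $2^n n!$ facets in dimension $2n$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{stereohedron} is a convex polytope $P\subset\R^d$ whose images under some crystallographic group $G$ tile $\R^d$. The tiling is often required to be face-to-face; here it is not. The main examples are the \emph{Dirichlet stereohedra}, that is, the regions of the Voronoi diagram of an orbit of $G$. We write $s(d)$ for the largest number of facets of a $d$-dimensional stereohedron and $s_D(d)$ for the largest number of facets of a Dirichlet one.

The problem of estimating these numbers grew out of Hilbert's 18th problem. It is discussed in the survey of Gr\"unbaum and Shephard \cite{GruShe}, and it is the motivation for the work of Bochi\c{s} and Santos \cite{BS2}. The following was known:

\begin{itemize}
\item The \emph{number of aspects} $a$ of $G$ is the index of its subgroup of translations. Delone \cite{Delone,DelSan} bounded the number of facets of a face-to-face stereohedron by $2^d(a+1)-2$. A slight sharpening is due to Tarasov \cite{Tarasov}. For large $d$ the maximum value of $a$ is $2^dd!$ \cite{Friedland}, so these bounds grow like $d^d$, up to an exponential factor.

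\item The Voronoi region of a lattice has at most $2^{d+1}-2$ facets, and the permutohedron has that many. We know of no earlier family of stereohedra whose number of facets grows faster than exponentially.

\item In dimension three, Engel \cite{Engel} found Dirichlet stereohedra with 38 facets. The group-by-group analysis of Bochi\c{s}, Sabariego and Santos \cite{BS1,BS2,SS3,SS4} gives $s_D(3)\le 92$. See also Schmitt \cite{Schmitt}.
\end{itemize}

In this paper we determine the order of growth of $s(d)$ and $s_D(d)$. It lies halfway, on a logarithmic scale, between the classical bounds; see Table \ref{Table.Results}. Here and below $e^{O(d)}$ stands for a factor between $C^{-d}$ and $C^d$, and all implied constants are absolute.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & lower bound & upper bound \\
\hline
Classical & $2^{d+1}-2$ & $d^{d}\,e^{O(d)}$ \\
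\hline
This paper & $d^{d/2}\,e^{O(d)}$ & $d^{d/2}\,e^{O(d)}$ \\
\hline
\end{tabular}
\end{center}
\caption{Maximum number of facets of a $d$-dimensional stereohedron}
\label{Table.Results}
\end{table}

\begin{Main}
\label{Main.growth}
There is a constant $C$ such that, for every $d\ge 2$,
\[
2^{\lfloor d/2\rfloor}\,\lfloor d/2\rfloor!\ \le\ s_D(d)\ \le\ s(d)\ \le\ (Cd)^{d/2}.
\]
In particular, both $s_D(d)$ and $s(d)$ are equal to $d^{d/2}e^{O(d)}$.
\end{Main}

The dependence on the number of aspects is determined to the same precision. Delone's bound has the right order until $a$ reaches $d^{d/2}$, and further aspects bring no further facets:

\begin{Main}
\label{Main.aspects}
Let $d\ge2$ and $a\ge 2$. The maximum number of facets of a stereohedron for a $d$-dimensional crystallographic group with at most $a$ aspects is
\[
\min\{a,\ d^{d/2}\}\,e^{O(d)}.
\]
The same is true for Dirichlet stereohedra.
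\end{Main}

Most of the paper is devoted to the upper bound. Section \ref{Sec.Bound} reduces it to two statements. The first, proved in Section \ref{Sec.Blocks}, says that a group with many more than $d^{d/2}$ aspects contains large alternating groups acting in their smallest representation. Its proof combines an argument of Bochert \cite{Bochert} on permutation groups with a theorem of Green \cite{Green} on primitive linear groups. Green's theorem builds on work of Collins \cite{Collins} and uses the classification of finite simple groups. The second statement, proved in Section \ref{Sec.Orders}, says that these alternating groups contribute only an exponential factor to the number of facets of a fundamental domain. Section \ref{Sec.Many} contains the construction for the lower bound, which is elementary.

We have not tried to optimize the constant $C$, and the method gives nothing new in dimension three.

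\section{An upper bound for each crystallographic group}
\label{Sec.Bound}

We fix a crystallographic group $G$ in $\R^d$. Its translations, identified with their vectors, form a lattice $T$. The linear parts of its elements form the \emph{point group} $\Gb\subset O(d)$, which preserves $T$ and has order $a$. The letter $P$ denotes a stereohedron for $G$, and $f(P)$ its number of facets. The sets $gP$, $g\in G$, are the \emph{tiles}. We say that $P$ is a \emph{fundamental domain} if its stabilizer in $G$ is trivial.

\subsection{Outline of the method}

As in \cite{Delone} and \cite{BS2}, we group the tiles into orbits of a subgroup of $G$ and count the neighbors of $P$ in each orbit. Delone uses the subgroup $T$. We enlarge it by alternating groups of the following kind. Let
\[
E_n=\{x\in\R^n: x_1+\dots+x_n=0\}.
\]

\begin{Def}
\label{Def.block}
A subgroup $A\cong\Alt(n)$ of $\Gb$, with $n\ge 9$, is a \emph{block of degree $n$} if there are subspaces $E\subseteq V\subseteq\R^d$ such that:
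\begin{itemize}
\item[(B1)] $A$ fixes $E^\perp$ pointwise, and $E$ can be identified linearly with $E_n$ so that $A$ acts on it by the even permutations of coordinates.
\item[(B2)] $V$ is spanned by some of the images of $E$ under $\Gb$, and every $g\in\Gb$ satisfies $gV=V$ or $gV\perp V$.
\item[(B3)] The stabilizer of $V$ in $\Gb$ induces on $V$ a group of order at most $3^nn!$.
\end{itemize}
We call $E$ the \emph{support} of $A$. A \emph{system of blocks} is a family $A_1,\dots,A_r$ of blocks, possibly empty, with pairwise orthogonal supports. If their degrees are $n_1,\dots,n_r$, the \emph{weight} of the system is $\nu=n_1!\cdots n_r!$.
\end{Def}

Observe that $\sum n_i\le 9d/8$ in every system of blocks. The next two theorems are proved in Sections \ref{Sec.Blocks} and \ref{Sec.Orders}, respectively.

\begin{Teo}
\label{Teo.blocks}
Every crystallographic group has a system of blocks whose weight $\nu$ satisfies $a^2\le e^{O(d)}\,d^d\,\nu$.
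\end{Teo}

\begin{Teo}
\label{Teo.domain}
If $G$ has a system of blocks of weight $\nu$ and the stereohedron $P$ is a fundamental domain, then $f(P)\le e^{O(d)}\,a/\nu$.
\end{Teo}

\begin{Exm}
Suppose that $\Gb$ is the symmetry group of the $d$-cube, with $d\ge9$. The even permutations of coordinates form a block, with $V=\R^d$. So every convex fundamental domain has at most $e^{O(d)}$ facets, while Delone's bound for this group exceeds $4^dd!$.
\end{Exm}

\subsection{From fundamental domains to all stereohedra}

The following is Delone's parity argument. We include it because our tilings need not be face-to-face.

\begin{Lema}
\label{Lema.Delone}
Let $P'$ be a tile. At most $2^{d+1}$ facets of $P$ have a relative interior point lying in a tile of the form $P'+t\ne P$, with $t\in T$. Consequently, if $H$ is the stabilizer of $P$ in $G$, then $f(P)\le 2^{d+1}a/|H|$.
\end{Lema}

\begin{proof}
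Suppose there are more. Then there are points $p_1,p_2,p_3$ in the relative interiors of three different facets, with $p_i\in P'+t_i\ne P$ and $t_1\equiv t_2\equiv t_3$ modulo $2T$. For $i\neq j$, the midpoint of $p_i$ and $p_j$ is interior to $P$ and belongs to the tile $P'+(t_i+t_j)/2$. Hence this tile is $P$, for each of the three pairs. This gives $t_1=t_2=t_3$ and $P'+t_1=P$, a contradiction.

For the last assertion, every boundary point of $P$ lies in some other tile, and the tiles form $[G:TH]=a/|H|$ orbits of $T$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{Main.growth} and \ref{Main.aspects}]
Let $H$ be the stabilizer of $P$, a finite group. Take a point $y$ with trivial stabilizer in $H$, and let $P_0$ be the intersection of $P$ with the Voronoi region of $y$ in the orbit $Hy$. The polytopes $hP_0$, $h\in H$, tile $P$. So $P_0$ is a stereohedron for $G$ and a fundamental domain. Each facet of $P$ contains a facet of some $hP_0$, whence $f(P)\le |H|f(P_0)$.

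Take the system of blocks of Theorem \ref{Teo.blocks}. Theorem \ref{Teo.domain} and Lemma \ref{Lema.Delone} give, respectively,
\[
f(P)\le e^{O(d)}\,|H|\,a/\nu \qquad\text{and}\qquad f(P)\le 2^{d+1}a/|H|.
\]
Multiplying them, $f(P)^2\le e^{O(d)}a^2/\nu\le e^{O(d)}d^d$. The second inequality alone gives $f(P)\le 2^{d+1}a$.
\end{proof}

\section{Blocks. Groups with many aspects}
\label{Sec.Blocks}

\subsection{Abelian groups and permutation groups}

\begin{Lema}
\label{Lema.abelian}
A finite abelian subgroup of $GL_m(\Q)$ has order at most $3^m$.
\end{Lema}

\begin{proof}
Split $\Q^m$ into irreducible rational representations. On each of them the group induces a cyclic group, and if this has order $l$ then the representation has dimension $\varphi(l)$. Now use $l\le 2\varphi(l)^2\le 3^{\varphi(l)}$.
\end{proof}

Let $X$ be a group of permutations of a finite set $\Delta$. Join two elements of $\Delta$ if some 3-cycle of $X$ moves both, and call \emph{classes} the connected components of this graph with more than one element. It is well known that 3-cycles whose supports form a connected family generate the alternating group on the union of the supports. Thus $X$ contains $\Alt(D)$ for every class $D$. Every permutation normalizing $X$ permutes the classes.

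\begin{Lema}
\label{Lema.Bochert}
Let the classes of $X$ have sizes $n_1,\dots,n_r$. Then
\[
|X|^2\le n_1!\cdots n_r!\ \prod_{\delta\in\Delta}|X\delta|.
\]
\end{Lema}

\begin{proof}
Let $\Delta_0$ be the set of elements in no class, and let $X_0$ be the pointwise stabilizer of $\Delta\setminus\Delta_0$. The $i$-th class lies in one orbit of $X$, say of size $m_i\ge n_i$, and it has $m_i/n_i$ images under $X$. Therefore $[X:X_0]\le\prod_i m_i\,(n_i-1)!$. Since
\[
m_i^2\,(n_i-1)!^2\le m_i^2\,(n_i-2)!\;n_i!\le m_i^{n_i}\,n_i!,
\]
it remains to prove that $|X_0|^2\le\prod_{\delta\in\Delta_0}|X\delta|$.

For this we follow Bochert \cite{Bochert}. Call $B\subseteq\Delta_0$ a \emph{base} if only the identity of $X_0$ fixes it pointwise. Then $|X_0|\le\prod_{\delta\in B}|X\delta|$ for every base, so it suffices to find two complementary bases. Let $B$ be an inclusion-minimal base, and suppose that $\Delta_0\setminus B$ is not a base. Then some $g\ne1$ in $X_0$ moves only elements of $B$. Let $b$ be one that it moves. By minimality some $h\ne 1$ in $X_0$ fixes $B\setminus\{b\}$ pointwise, and $h$ must move $b$. The supports of $g$ and $h$ meet exactly in $b$, so their commutator is a 3-cycle. This is impossible, because $X_0$ moves no element of a class.
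\end{proof}

The same commutator lets us lift an alternating group through an abelian extension. We will use this twice, for monomial matrices and for affine maps.

\begin{Lema}
\label{Lema.lift}
Let $M$ and $M'$ be abelian groups and let $n\ge 9$. Let $Y$ be a subgroup of $(M^n\rtimes\Alt(n))\times M'$ that projects onto $\Alt(n)$. Then $Y$ contains the conjugate of $\Alt(n)\times\{1\}$ by some element of $M^n$.
\end{Lema}

\begin{proof}
The group $M^n\rtimes\Alt(n)$ acts on the disjoint union of $n$ copies of $M$, which we call \emph{fibers}. An element is determined by its effect on one point of each fiber. For $I\subseteq\{1,\dots,n\}$ with $|I|\ge5$, let $Y_I$ be the commutator subgroup of the preimage of $\Alt(I)$ in $Y$. It projects onto $\Alt(I)$, because this group is perfect. Since $M$ and $M'$ are abelian, $Y_I$ acts trivially on the fibers outside $I$ and has trivial component in $M'$.

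Take $g\in Y_{\{1,2,3,4,5\}}$ and $h\in Y_{\{1,6,7,8,9\}}$, both moving the fiber $1$. Let $\tau$ be the involution that exchanges the fibers $1$ and $g(1)$, agrees with $g$ on the fiber $1$, and fixes the other fibers pointwise. It agrees with $g$ on the support of $h$, so
\[
c:=ghg^{-1}h^{-1}=\tau\cdot h\tau h^{-1}.
\]
The two factors are involutions exchanging the fiber $g(1)$ with the fibers $1$ and $h(1)$, respectively. Hence $c$ has order three, permutes three fibers cyclically and is trivial on the rest. After renumbering, $c$ induces the permutation $(1\,2\,3)$.

For $k=3,\dots,n$, conjugate $c$ by an element of $Y_{\{3,\dots,n\}}$ sending the fiber $3$ to the fiber $k$. The result $c_k$ has order three, induces $(1\,2\,k)$, is trivial on the other fibers, and agrees with $c$ on the fiber $1$. Choose $o_1$ in the fiber $1$, and put $o_2=c\,o_1$ and $o_k=c_k\,o_2$. Then $c_k$ permutes the points $o_1,\dots,o_n$ as the cycle $(1\,2\,k)$. These cycles generate $\Alt(n)$, and moving the origins of the fibers to the points $o_i$ is a conjugation by an element of $M^n$.
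\end{proof}

\subsection{Primitive groups}

A finite group $H\subset U(k)$ is \emph{primitive} if it does not permute the summands of any nontrivial direct sum decomposition of $\C^k$. By Clifford's theorem, the restriction of $\C^k$ to a normal subgroup of a primitive group is a multiple of one irreducible representation. In particular, abelian normal subgroups are contained in the subgroup $Z$ of scalar matrices of $H$. We call \emph{standard} the representation $E_m\otimes\C$ of $\Alt(m)$. We need three known facts.

\begin{itemize}
\item[(F1)] (Jordan, Schur; see \cite[\S36]{CurRei}.) A finite subgroup of $GL_t(\C)$ has an abelian normal subgroup of index at most $(\sqrt{8t}+1)^{2t^2}$.
\item[(F2)] (Green \cite[Proposition 4.2]{Green}.) There is a constant $c>0$ such that the following holds for all sufficiently large $k$. If $H\subset U(k)$ is finite and primitive and $|H/Z|\ge e^{k/\log k}$, then $H$ has a normal subgroup isomorphic to $\Alt(m)$ with $m\ge ck/\log^4k$.
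\item[(F3)] For large $m$, every irreducible complex representation of $\Alt(m)$ other than the trivial and the standard ones has dimension at least $m(m-3)/4$. This follows by restriction from Rasala's bound $m(m-3)/2$ for $\Sym(m)$ \cite{Rasala}.
\end{itemize}

\begin{Lema}
\label{Lema.primitive}
A finite primitive group $H\subset U(k)$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $|H/Z|\le e^{O(k)}k^{k/2}$.
\item[(ii)] $k\ge 8$ and $H$ has a normal subgroup $N\cong\Alt(k+1)$ acting by the standard representation.
\end{itemize}
\end{Lema}

\begin{proof}
For bounded $k$, (i) follows from (F1). So let $k$ be large. By (F2) we may assume that $H$ has a normal subgroup $N\cong\Alt(m)$ with $m\ge ck/\log^4k$. As a representation of $N$, the space $\C^k$ is the sum of $t$ copies of a nontrivial irreducible representation. Since $m(m-3)/4>k$, this is the standard one. Thus $k=t(m-1)$ and $t=O(\log^4k)$. If $t=1$ we have (ii).

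Let $t\ge2$, and let $M$ be the centralizer of $N$ in $H$. Since the automorphism group of $N$ is $\Sym(m)$, we have $[H:M]\le m!$ and $[H:NM]\le2$. By Schur's lemma $M$ embeds in $GL_t(\C)$, so it has an abelian normal subgroup of index $e^{O(t^3)}$. This subgroup is normalized by $NM$, so it has at most two conjugates in $H$. Their intersection is abelian and normal in $H$, hence contained in $Z$. Therefore $|H/Z|\le m!\,e^{O(t^3)}$. Finally, $t^3=O(k)$ and $m!\le m^{m-1}\le k^{k/2}$.
\end{proof}

In case (ii) the centralizer of $N$ is $Z$, so $H/Z$ embeds in $\Sym(k+1)$. It follows that $N$ is the second derived subgroup of $H$, and so it is uniquely determined. Each of the $k+1$ subgroups of index $k+1$ in $N$ fixes a unique line. These are the lines through the vertices of a regular simplex centered at the origin, and we call them the \emph{axes} of $H$. The group $H$ permutes its axes, $N$ induces all the even permutations of them, and only scalar matrices fix them all.

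\subsection{Proof of Theorem \ref{Teo.blocks}}

Choose an orthogonal decomposition of $\C^d$ whose summands are permuted by $\Gb$, with as many summands as possible. The stabilizer of a summand $U$ induces on it a primitive group $H_U$. Otherwise $H_U$ would permute the summands of an orthogonal decomposition of $U$ (see \cite[Section 2]{Green}), and we could refine ours. There are three kinds of summands, each kind being preserved by $\Gb$:
\begin{itemize}
\item \emph{lines}, of dimension one;
\item \emph{standard summands}, for which $H_U$ satisfies (ii) of Lemma \ref{Lema.primitive};
\item \emph{ordinary summands}, the rest. These have dimension at least two and satisfy (i).
\end{itemize}
Let $\Delta$ be the set consisting of the summands of the first kind and the axes of all the standard summands. Then $\Gb$ permutes $\Delta$, and $|\Delta|\le 2d$.

\subsubsection*{The order of $\Gb$}
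Let $G_1$ be the normal subgroup of $\Gb$ whose elements preserve each summand of dimension at least two and act as scalars on each ordinary summand. Writing $k$ for the dimension of a summand,
\[
[\Gb:G_1]\ \le\ \prod_{\rm standard}d\ \prod_{\rm ordinary}d\,e^{O(k)}k^{k/2}.
\]
Let $X$ be the permutation group induced by $G_1$ on $\Delta$. The kernel of $G_1\to X$ acts as scalars on every summand. So it is abelian, and has order at most $3^d$ by Lemma \ref{Lema.abelian}. Under $X$, a summand of the first kind has an orbit of size at most $d$, and an axis of a standard summand has an orbit of size at most $k+1$. If $n_1,\dots,n_r$ are the sizes of the classes of $X$, Lemma \ref{Lema.Bochert} gives
\[
a^2\ \le\ 9^d\,n_1!\cdots n_r!\ \prod_{\rm lines}d\ \prod_{\rm standard}d^2(k+1)^{k+1}\prod_{\rm ordinary}d^2e^{O(k)}k^{k}.
\]
For $2\le k\le d$ we have $d^2k^k\le k^2d^k$. Hence each summand contributes at most $e^{O(k)}d^k$, and
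\[
a^2\le e^{O(d)}\,d^d\,n_1!\cdots n_r!.
\]
The classes with $n_i\le8$ contribute at most $8^{|\Delta|}=e^{O(d)}$ to the right-hand side. To finish, we show that the other classes produce a system of blocks of degrees $n_i$.

\subsubsection*{The block of a class}
Let $D$ be a class of size $n\ge9$, and let $U_D$ be its linear span. Since $G_1$ is normal, $\Gb$ permutes the classes. As $D$ lies in one orbit of $X$, it consists either of summands of the first kind or of axes of a single standard summand $U$. In the latter case it contains all the axes of $U$, because $H_U$ is 2-transitive on them. In both cases $U_D$ is a sum of summands and $\dim U_D\le n$. The spans of different classes are orthogonal.

Let $Y$ be the preimage of $\Alt(D)$ in $G_1$. It acts as scalars on each summand outside $U_D$. We define a subgroup $A\cong\Alt(n)$ of $Y$ that acts trivially on $U_D^\perp$.
\begin{itemize}
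\item If $D$ consists of summands of the first kind, Lemma \ref{Lema.lift} with $M=\C^*$ provides such an $A$, acting by the even permutations of a basis of $U_D$.
\item If $U_D$ is a standard summand, the elements of $Y$ act on it as scalar multiples of elements of $N$, and all the elements of $N$ occur. We take as $A$ the commutator subgroup of $Y$, which acts on $U_D$ as $N$.
\end{itemize}
In both cases $\C^d$ is the sum of one standard representation of $A$, contained in $U_D$, and of trivial ones. Since $A$ consists of real orthogonal matrices and a real representation is determined by its character, (B1) holds for a subspace $E\subset\R^d\cap U_D$. In particular, different classes give orthogonal supports.

Let $V\subseteq \R^d\cap U_D$ be the real span of the images of $E$ under the stabilizer of $D$ in $\Gb$. If $gD=D$ then $gV=V$, and otherwise $gV\perp V$. This proves (B2). The elements fixing every line of $D$ have index at most $n!$ in the stabilizer of $D$, and they induce an abelian group on $V$. The space $E$ is spanned by the vectors $(\sigma-1)t\in T$, with $\sigma\in A$ and $t\in T$. Hence $T\cap V$ is a lattice in $V$, and that abelian group has order at most $3^n$ by Lemma \ref{Lema.abelian}. This proves (B3). \qed

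\section{Cyclic orders. Groups with blocks}
\label{Sec.Orders}

\subsection{Convex sets that avoid the crossings of mirrors}

On $E_n$ consider the \emph{roots} $\alpha_{ij}(x)=x_i-x_j$, for $i\ne j$, and the lattice
\[
\Lambda=\{x\in E_n:\ \alpha_{ij}(x)\in\Z\text{ for all }i\ne j\}.
\]
A \emph{mirror} is a hyperplane $\alpha_{ij}=m$ with $m\in\Z$. If $x$ lies on no mirror, then $x_1,\dots,x_n$ are distinct points of the circle $\R/\Z$. We call their cyclic order the \emph{type} of $x$. There are $(n-1)!$ types, and translation by $\Lambda$ preserves the type of each point. The types of a set are those of its points that lie on no mirror.

We normalize volume so that every torus, in particular $E_n/\Lambda$, has volume one. With this convention, a surjective homomorphism of tori cannot decrease the volume of an open or closed set. The roots indexed by the edges of a spanning tree on $\{1,\dots,n\}$ map $\Lambda$ isomorphically onto $\Z^{n-1}$, so they are volume-preserving coordinates on $E_n$.

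\begin{Prop}
\label{Prop.types}
Let $Q\subset E_n$ be a bounded open convex set such that:
\begin{itemize}
\item[(a)] no point of $Q$ lies on two different mirrors;
\item[(b)] the image of $Q$ in $E_n/\Lambda$ has volume at least $1/(3^nn!)$.
\end{itemize}
Then $Q$ has at most $e^{O(n)}$ types.
\end{Prop}

Condition (a) alone is not enough: a thin neighborhood of a long generic segment satisfies it and has all the types. The proof shows that, under (b), a long $Q$ has to follow a closed geodesic of the torus of only exponential length. We use the planar flatness theorem of Hurkens \cite{Hurkens}: on a convex body in $\R^2$ with no interior point in $\Z^2$, some nonzero linear functional with integer coefficients has width at most $1+2/\sqrt3<3$. Here the \emph{width} of a functional on a convex set is the length of the image.

\begin{proof}
We may assume that $n$ is large. By (a), any $N$ mirrors that meet $Q$ cut it into exactly $N+1$ convex pieces. Let $w$ be the largest width of a root on $Q$, attained, say, by $\alpha=\alpha_{12}$. At most $n^2(w+1)$ mirrors meet $Q$. Hence we are done unless
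\[
w>9^n,
\]
which we assume from now on.

Let $i,j\in\{2,\dots,n\}$ be different. By (a), the image of $Q$ under $(\alpha,\alpha_{ij})$ is an open convex subset of $\R^2$ disjoint from $\Z^2$. So there are coprime integers $b\ge0$ and $c$ such that $b\alpha_{ij}-c\alpha$ has width at most $3$ on $Q$. Since $w>3$, we have $b\ne0$. Put $b_{ij}=b$ and $r_{ij}=c/b$, making the choices so that $r_{ji}=-r_{ij}$. Then
\begin{equation}
\label{Eq.flat}
\alpha_{ij}-r_{ij}\alpha\ \text{ has width at most }\ 3/b_{ij}\ \text{ on }Q.
\end{equation}
In particular $|r_{ij}|w\le w+3$, so $|r_{ij}|\le2$.

\medskip\noindent\emph{Step 1: Few denominators are large.}
Call a pair $ij$ \emph{large} if $b_{ij}>w^{1/4}$. Take a maximal forest of large pairs, with $\rho$ edges, and extend it to a spanning tree on $\{2,\dots,n\}$. The functional $\alpha$ and the functionals $\alpha_e-r_e\alpha$, for $e$ in this tree, are volume-preserving coordinates. By (b) and (\ref{Eq.flat}),
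\[
\frac1{3^nn!}\le\vol(Q)\le w\prod_e\frac3{b_e}\le 3^n\,w^{1-\rho/4}.
\]
So $w^{\rho/4-1}\le(9n)^n$, and $\rho=O(\log n)$ because $w>9^n$. Let $J$ be the set of elements of $\{2,\dots,n\}$ that are in no large pair, and let $k=|J|$. Then $k\ge n-1-2\rho=n-O(\log n)$.

For different $i,j,l\in J$, put $\varepsilon=r_{ij}+r_{jl}+r_{li}$. Adding three instances of (\ref{Eq.flat}) gives $|\varepsilon|w\le9$. If $\varepsilon$ were not zero we would have $|\varepsilon|\ge w^{-3/4}$, hence $w\le 9^4$. Therefore
\begin{equation}
\label{Eq.additive}
r_{ij}+r_{jl}=r_{il}\qquad\text{for all different }i,j,l\in J.
\end{equation}

\medskip\noindent\emph{Step 2: The common denominator is at most exponential.}
Let $B$ be the least common multiple of the $b_{ij}$ with $i,j\in J$. We claim that $B\le e^{O(n)}$. Assume $B>1$, and let $q$ be the largest prime power dividing $B$.

By (\ref{Eq.additive}), the condition ``$i=j$ or $q\nmid b_{ij}$'' is an equivalence relation on $J$, and it has at least two classes. So the pairs with $q\mid b_{ij}$ form a connected graph on $J$. Let $\mathcal S$ be a spanning tree of it. By (\ref{Eq.additive}) again, the least common multiple of the $b_e$, $e\in\mathcal S$, is $B$. Their product is thus divisible by the coprime numbers $q^{k-1}$ and $B/q$, and
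\[
\prod_{e\in\mathcal S}b_e\ge Bq^{k-2}.
\]

The linear map $\Phi=(\alpha,(\alpha_e)_{e\in\mathcal S})$ induces a surjective homomorphism from $E_n/\Lambda$ to $\R^k/\Z^k$. By (\ref{Eq.flat}), $\Phi(Q)$ lies in an infinite prism
\[
\{(s,y)\in\R\times\R^{\mathcal S}:\ y_e-r_es\in I_e\text{ for all }e\in\mathcal S\},
\]
where $I_e$ is an interval of length $3/b_e$. This prism is invariant under translation by the integer vector $(B,(Br_e)_e)$. Hence its image in $\R^k/\Z^k$ is the image of its part with $0\le s\le B$. By (b),
\[
\frac1{3^nn!}\le B\prod_{e\in\mathcal S}\frac3{b_e}\le 3^nq^{2-k}.
\]
Thus $q^{k-2}\le(9n)^n$. As $k=n-O(\log n)$, this implies $q=O(n)$. Finally, $B$ divides the least common multiple of $1,2,\dots,q$, which is $e^{O(q)}$ by Chebyshev's estimate. The claim follows.

\medskip\noindent\emph{Step 3: Counting the types.}
A cyclic order on $J$ extends to at most $n^{n-k}=e^{O(\log^2n)}$ types. So it suffices to count the cyclic orders on $J$ that occur in $Q$. They are constant on the pieces into which $Q$ is cut by the \emph{$J$-mirrors}, that is, the mirrors $\alpha_{ij}=m$ with $i,j\in J$.

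Choose a segment $L\subset Q$, with endpoints on no mirror, on which $\alpha$ has width $\ell\ge w-1$. By (\ref{Eq.flat}), the width of $\alpha_{ij}$ is at most $|r_{ij}|w+3$ on $Q$ and at least $|r_{ij}|(w-1)-3$ on $L$. The difference is at most $8$. Hence only $O(n^2)$ of the $J$-mirrors meet $Q$ without meeting $L$. If $N'$ of the $J$-mirrors meet $L$, then $L$ meets $N'+1$ pieces. So only $O(n^2)$ pieces are disjoint from $L$.

It remains to count the cyclic orders along $L$. Parametrize $L$ as $x(s)$, $0\le s\le\ell$, with $\alpha(x(s))=\alpha(x(0))+s$. By (\ref{Eq.flat}), for $i,j\in J$,
\[
\alpha_{ij}(x(s))=\alpha_{ij}(x(0))+r_{ij}s+\varepsilon_{ij}s/\ell,\qquad\text{with }|\varepsilon_{ij}|\le3.
\]
On the rectangle $[0,B]\times[0,1]$ consider the affine functions
\[
\phi_{ij}(u,v)=\alpha_{ij}(x(0))+r_{ij}u+\varepsilon_{ij}v.
\]
They satisfy $\phi_{ij}+\phi_{jl}=\phi_{il}$, so they are the differences in a configuration of $k$ points of $\R/\Z$ that depends continuously on $(u,v)$. Since $Br_{ij}\in\Z$, at $(u,v)=(s\bmod B,\,s/\ell)$ this configuration is a rotation of $(x_j(s))_{j\in J}$. Its cyclic order is constant on each region into which the lines $\phi_{ij}\in\Z$ cut the rectangle. No $\phi_{ij}$ is a constant integer, because $x(0)$ lies on no mirror. There are $O(n^2B)$ such lines, and hence $O(n^4B^2)=e^{O(n)}$ regions.
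\end{proof}

\subsection{The projection of a tile to a block}

Let $A$ be a block of $G$, of degree $n$, with subspaces $E\subseteq V$ as in Definition \ref{Def.block}. We write $\pi$ and $\pi_V$ for the orthogonal projections onto $E$ and $V$, and $e_1,\dots,e_n$ for the standard basis of $\R^n\supset E_n$.

\begin{Lema}
\label{Lema.coordinates}
After moving the origin by a vector of $E$ and rescaling the identification of $E$ with $E_n$, the following hold:
\begin{itemize}
\item[(i)] The linear maps in $A$ are elements of $G$.
\item[(ii)] $T$ contains all the vectors $e_i-e_j$.
\item[(iii)] If $t\in\R^d$ satisfies $(\sigma-1)t\in T$ for all $\sigma\in A$, then $\pi(t)\in\Lambda$. In particular, $\pi(T)\subseteq\Lambda$.
\end{itemize}
\end{Lema}

\begin{proof}
The elements of $G$ with linear part in $A$ act on $E\oplus E^\perp$ as $(x,z)\mapsto(\sigma x+t,z+t')$. They form a subgroup of $(\R^n\rtimes\Alt(n))\times E^\perp$. By Lemma \ref{Lema.lift}, for some $c\in\R^n$ the group $G$ contains all the maps $(x,z)\mapsto(\sigma(x-c)+c,z)$ with $\sigma\in A$. Subtracting a multiple of $(1,\dots,1)$, we may take $c\in E$. This proves (i).

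Let $M=\{\mu\in\R:\mu(e_1-e_2)\in T\}$, a discrete subgroup of $\R$. By 2-transitivity, $e_1-e_2$ can be replaced here by any $e_i-e_j$. For every $t\in\R^d$,
\[
\bigl(1-(1\,5\,6)\bigr)\bigl(1-(1\,2)(3\,4)\bigr)\,t=\alpha_{12}(\pi(t))\,(e_1-e_5).
\]
So, if $t$ is as in (iii), then $\alpha_{12}(\pi(t))\in M$, and by symmetry $\alpha_{ij}(\pi(t))\in M$ for all $i\neq j$. This applies to every $t\in T$, which shows that $M\ne\{0\}$. Rescaling so that $M=\Z$ gives (ii) and (iii).
\end{proof}

From now on we use these coordinates.

\begin{Lema}
\label{Lema.projection}
If $P$ is a fundamental domain, then the projection $Q$ of its interior to $E$ satisfies conditions (a) and (b) of Proposition \ref{Prop.types}.
\end{Lema}

\begin{proof}
(a) The reflection in the mirror $\alpha_{ij}=m$ is the transposition $(i\,j)$ followed by the translation by $m(e_i-e_j)$. Extend it to $\R^d$ by the identity on $E^\perp$. By parts (i) and (ii) of Lemma \ref{Lema.coordinates}, the product of the reflections in two different mirrors is a nontrivial element of $G$. If $\pi(x)$ lies on both mirrors, this element fixes $x$. So $x$ is not interior to a fundamental domain.

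(b) Let $S$ be the subgroup of elements of $G$ whose linear part preserves $V$. Each $s\in S$ is the product of an isometry $s_V$ of $V$ and an isometry of $V^\perp$. The maps $s_V$ form a group $S_V$. Let $T_V$ be its subgroup of translations, which has index at most $3^nn!$ by (B3).

Suppose that $s_V$ is the translation by $t$, and let $\sigma\in A$. Since $\sigma$ is trivial on $V^\perp$, the commutator $\sigma s\sigma^{-1}s^{-1}\in G$ is the translation of $\R^d$ by $(\sigma-1)t$. Hence $\pi(T_V)\subseteq\Lambda$, by Lemma \ref{Lema.coordinates}(iii). The group $T_V$ is invariant under the linear parts of $S_V$, and the images of $E$ under these span $V$, by (B2). So $T_V$ is discrete. It contains $\pi_V(T)$, so it is a lattice in $V$.

We claim that the images of $\pi_V(P)$ under $S_V$ cover $V$. Let $g_1,\dots,g_m$ represent the right cosets of $S$ in $G$, and let $V_j$ be the preimage of $V$ under the linear part of $g_j$. The subspaces $V_j$ are different, hence pairwise orthogonal by (B2). The point $\pi_V(g_jx)$ depends only on the projection of $x$ to $V_j$. Therefore, given $y\in V$, there is an $x\in\R^d$ with $\pi_V(g_jx)=y$ for all $j$ simultaneously. Some element $sg_j$ of $G$, with $s\in S$, sends $x$ into $P$. Then $s_V(y)=\pi_V(sg_jx)\in\pi_V(P)$, which proves the claim.

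Thus the torus $V/T_V$ is covered by at most $3^nn!$ isometric copies of the image of $\pi_V(P)$, and this image has volume at least $1/(3^nn!)$. The projection $\pi$ induces a surjective homomorphism $V/T_V\to E/\Lambda$. So the image of $\pi(P)$ in $E/\Lambda$ has at least that volume too. Since $\pi(P)\setminus Q$ has measure zero, (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{Teo.domain}}

Let $A_1,\dots,A_r$ be the blocks, and let $\pi_1,\dots,\pi_r$ be the projections onto their supports. Since the supports are orthogonal, Lemma \ref{Lema.coordinates} can be applied to all the blocks with a common origin. Then $\mathcal A=A_1\times\dots\times A_r$ is a subgroup of $G$ of order $\nu/2^r$, and $T\mathcal A$ is a subgroup of index $2^ra/\nu$.

Call \emph{walls} the preimages of the mirrors under the maps $\pi_i$. The \emph{type} of a point $x\in\R^d$ lying on no wall is the list of the types of $\pi_1(x),\dots,\pi_r(x)$. Translations of $T$ preserve types. The group $\mathcal A$ acts on types by relabeling, and the stabilizer of a type has order at most $n_1\cdots n_r$. The types of a tile are those of its interior points lying on no wall. Every tile is a fundamental domain. So, by Lemma \ref{Lema.projection} and Proposition \ref{Prop.types}, every tile has at most $K$ types, where
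\[
K=\prod_i e^{O(n_i)}=e^{O(d)}.
\]

Say that two types are \emph{adjacent} if they differ by the exchange of two consecutive elements in one of the $r$ cyclic orders. Let $\mathcal N$ be the set of types that are equal or adjacent to a type of $P$. Then $|\mathcal N|\le K(1+\sum n_i)$.

For each facet $F$ of $P$, choose a relative interior point $p_F$ lying on at most one wall, and a tile $g_FP\ne P$ containing $p_F$. The points near $p_F$ have only one type or two adjacent types, and both $P$ and $g_FP$ have interior points arbitrarily near $p_F$. Hence $g_FP$ has a type in $\mathcal N$.

Fix representatives for the right cosets of $T\mathcal A$ in $G$, and write $g_F=t\sigma g$, where $t\in T$, $\sigma\in\mathcal A$ and $g$ is one of the representatives. Then $\sigma$ sends some type of the tile $gP$ into $\mathcal N$. For a given $g$, at most $K\,|\mathcal N|\,n_1\cdots n_r$ elements $\sigma$ do so. The number of pairs $(\sigma,g)$ that occur is therefore at most
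\[
\frac{2^ra}{\nu}\,K\,|\mathcal N|\,n_1\cdots n_r=e^{O(d)}\,\frac a\nu .
\]
By Lemma \ref{Lema.Delone}, applied to $P'=\sigma gP$, each pair occurs for at most $2^{d+1}$ facets. \qed

\section{Dirichlet stereohedra with factorially many facets}
\label{Sec.Many}

Theorem \ref{Teo.domain} suggests where to look for many facets: in groups where an alternating group acts by two copies of its standard representation instead of one. We combine this with a familiar feature of Voronoi diagrams. If two sets of sites lie on concentric spheres in orthogonal subspaces, then every site of one set is a neighbor of every site of the other.

\begin{Prop}
\label{Prop.double}
Let $H\subset O(n)$ be a finite group preserving a lattice $L\subset\R^n$. In each of the dimensions $2n$ and $2n+1$ there is a crystallographic group with $2|H|$ aspects that has a Dirichlet stereohedron with at least $|H|$ facets.
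\end{Prop}

\begin{proof}
Let $G$ be the group of isometries of $\R^n\times\R^n$ generated by the translations of $L\times L$, the maps $(u,v)\mapsto(hu,hv)$ with $h\in H$, and the exchange $(u,v)\mapsto(v,u)$. It has $2|H|$ aspects. Let $\lambda$ be the minimum length of a nonzero vector of $L$. Choose $x\in\R^n$ with trivial stabilizer in $H$ and $0<|x|<\lambda/3$. The orbit of the base point $p=(x,0)$ consists of the points
\[
(hx,0)+t\qquad\text{and}\qquad(0,hx)+t,\qquad h\in H,\ t\in L\times L.
\]

Fix $h\in H$. Let $q=(0,hx)$ and let $m$ be the midpoint of $p$ and $q$, so that $|m-p|=|m-q|=|m|=|x|/\sqrt2$. For $h'\in H$,
\begin{align*}
|m-(h'x,0)|^2&=|m|^2+|x|^2-\langle x,h'x\rangle,\\
|m-(0,h'x)|^2&=|m|^2+|x|^2-\langle hx,h'x\rangle.
\end{align*}
These exceed $|m|^2$, except for the points $p$ and $q$ themselves. The orbit points with $t\ne0$ are at distance at least $\lambda-|x|-|m|>|m|$ from $m$. Thus $p$ and $q$ are the only orbit points nearest to $m$, and their Voronoi regions share a facet. This gives one facet for each $h\in H$.

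In dimension $2n+1$, take the product of $G$ with the group of integer translations of a line. The stereohedron is replaced by a prism over it.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{Main.growth} and \ref{Main.aspects}]
Let $n=\lfloor d/2\rfloor$ and $L=\Z^n$. For Theorem \ref{Main.growth}, take as $H$ the symmetry group of the $n$-cube, of order $2^nn!$.

For Theorem \ref{Main.aspects}, let $m\le n$ be the largest integer with $2\,m!\le a$, and let $H=\Sym(m)$ permute the first $m$ coordinates. If $m=n$, we get at least $n!=d^{d/2}e^{O(d)}$ facets. If $m<n$, we get at least $m!>a/(2m+2)\ge a/d$ facets.
\end{proof}

\begin{Exm}
Exceptional groups do better than the cube in some small dimensions. The Weyl groups of $F_4$ and $E_8$ give Dirichlet stereohedra with at least $1\,152$ facets in dimension $8$ and at least $696\,729\,600$ facets in dimension $16$. The corresponding maxima for lattices are $510$ and $131\,070$.
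\end{Exm}

\begin{Obs}
Theorem \ref{Main.growth} shows that $s(d)^{1/d}/\sqrt d$ stays between two positive constants, and that its lower limit is at least $e^{-1/2}$. We do not know whether it converges, nor whether $s(d)/s_D(d)$ grows exponentially.
\end{Obs}

\begin{thebibliography}{99}

\bibitem{Bochert}
A. Bochert, \"Uber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann, \emph{Math. Ann.} \textbf{33} (1889), 584--590.

\bibitem{BS1}
D. Bochi\c{s} and F. Santos, On the number of facets of three-dimensional Dirichlet stereohedra I: Groups with reflections, \emph{Discrete Comput. Geom.} \textbf{25} (2001), 419--444.

\bibitem{BS2}
D. Bochi\c{s} and F. Santos, On the number of facets of three-dimensional Dirichlet stereohedra II: Non-cubic groups, \emph{Beitr\"age Algebra Geom.} \textbf{47} (2006), 89--120; arXiv:math/0204231.

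\bibitem{Collins}
M. J. Collins, Bounds for finite primitive complex linear groups, \emph{J. Algebra} \textbf{319} (2008), 759--776.

\bibitem{CurRei}
C. W. Curtis and I. Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, New York, 1962.

\bibitem{Delone}
B. N. Delone, A proof of the fundamental theorem in the theory of stereohedra, \emph{Soviet Math. Dokl.} \textbf{2} (1961), 812--815.

\bibitem{DelSan}
B. N. Delone and N. N. Sandakova, Theory of stereohedra (in Russian), \emph{Trudy Mat. Inst. Steklov.} \textbf{64} (1961), 28--51.

\bibitem{Engel}
P. Engel, \"Uber Wirkungsbereichsteilungen von kubischer Symmetrie, \emph{Z. Kristallogr.} \textbf{154} (1981), 199--215.

\bibitem{Friedland}
S. Friedland, The maximal orders of finite subgroups in $GL_n(\Q)$, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 3519--3526.

\bibitem{Green}
B. Green, On the width of transitive sets: bounds on matrix coefficients of finite groups, \emph{Duke Math. J.} \textbf{169} (2020), 551--578; revised version at arXiv:1802.01904.

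\bibitem{GruShe}
B. Gr\"unbaum and G. C. Shephard, Tilings with congruent tiles, \emph{Bull. Amer. Math. Soc.} \textbf{3} (1980), 951--973.

\bibitem{Hurkens}
C. A. J. Hurkens, Blowing up convex sets in the plane, \emph{Linear Algebra Appl.} \textbf{134} (1990), 121--128.

\bibitem{Rasala}
R. Rasala, On the minimal degrees of characters of $S_n$, \emph{J. Algebra} \textbf{45} (1977), 132--181.

\bibitem{SS3}
P. Sabariego and F. Santos, On the number of facets of three-dimensional Dirichlet stereohedra III: Full cubic groups, \emph{Discrete Comput. Geom.} \textbf{40} (2008), 159--189.

\bibitem{SS4}
P. Sabariego and F. Santos, On the number of facets of three-dimensional Dirichlet stereohedra IV: Quarter cubic groups, \emph{Beitr. Algebra Geom.} \textbf{52} (2011), 237--263; arXiv:0708.2114.

\bibitem{Schmitt}
M. W. Schmitt, \emph{On Space Groups and Dirichlet--Voronoi Stereohedra}, Ph.D. thesis, Freie Universit\"at Berlin, 2016.

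\bibitem{Tarasov}
A. S. Tarasov, Complexity of convex stereohedra, \emph{Math. Notes} \textbf{61} (1997), 668--671.

\end{thebibliography}

\end{document}
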